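# Independence and Distance Statistics of Bounded Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that no statistic built from the distances among a bounded number of sample points characterizes independence in all metric spaces. For every $m$, there are nonatomic random points $X$ and $Y$ of $c_0$, each a function of the other, whose distance matrices in an IID sample of size $m$ are exactly independent. The reason is that, for every $k$, two mutually singular probability measures on a complete separable metric space can agree on all intersections of $k$ balls. Davies proved this for $k=1$. Our construction rests on a parity argument, which for $k=2$ also gives a short proof of Enflo's theorem on the approximation property. We also characterize the metric spaces in which some statistic of bounded degree does characterize independence.

*MSC.* Primary 62H20, 28A75, 51K99. Secondary 62G20, 46B28.

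*Key words.* Independence, distance covariance, U-statistics, measures agreeing on balls, approximation property.

## 1. Introduction

Lyons (2013) asked in which metric spaces the distance covariance of Székely, Rizzo and Bakirov (2007) vanishes only for independent random variables, following a question of Székely. His answer was: in those of strong negative type. Much of the appeal of distance covariance is that it is the mean of one fixed function of the distances among a few sample points. Since many spaces of data do not have negative type, one would like another function of this kind that works in every metric space.

Several statistics for metric data have been proposed. They include the sign covariance of Bergsma and Dassios (2014), which uses four points, and the ball covariance of Pan et al. (2020) and the profile association of Zhou and Müller (2025), which use six. The methods of Heller, Heller and Gorfine (2013), Wang et al. (2024), and Dubey, Chen and Müller (2024) examine the distances to one reference point at a time. The known consistency theorems for these methods carry hypotheses on the space or on the law. One obstacle is the example of Davies (1971): two distinct probability measures on a compact metric space can agree on all balls.

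That obstacle is not decisive, since a statistic may use several reference points at once. Indeed, van Delft (2026) studied the determination of measures by intersections of $k$ balls and showed that two balls suffice in Davies's space. Moreover, there is no difficulty in any separable space when the number of reference points is unbounded. This fact lies behind the reconstruction theorem of Gromov (1999), and Tan, Li and Xue (2026) give a test that represents each point by its whole distance function. The question is whether some bounded number is always enough.

We show that it is not. For every $k$, we construct two mutually singular probability measures that agree on all intersections of $k$ balls (Theorem 3.6). From them, we obtain random points $X$ and $Y$ that determine each other, although in a sample of size $k+1$, the distances among the $X_i$ are independent of those among the $Y_i$ (Theorem 3.7). Thus, the restriction on the metric space in Lyons's theorem cannot be removed by any other choice of kernel, of whatever degree. This is so already for bounded random variables in $c_0$ or $C[0,1]$.

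The following puzzle shows why two balls are so much harder to defeat than one. Each member of a finite club has a real weight. Friendship is mutual, and everyone is his own friend. Suppose that for any two members, possibly equal, the weights of their common friends add to 0. Show that the total weight is 0. The solution is that a nilpotent matrix has trace 0. This prevents us from assembling our space from finite graphs, as Davies did. An infinite club with summable weights that violates the conclusion would give a nuclear matrix with square 0 and nonzero trace. By a theorem of Grothendieck (1955), such a matrix yields a Banach space without the approximation property, whose existence was first proved by Enflo (1973). We need such a club, with "any two members" replaced by "any $k$ members", and we construct one in Theorem 3.4.

In Section 2, we define the order of a metric space and show that finiteness of the order plays the same role for all statistics of bounded degree that strong negative type plays for distance covariance. That section is elementary. In Section 3, we construct spaces of infinite order. Results that are not needed for the main theorems are placed in remarks. Our spaces are bounded, complete and separable, but not compact. The compact case remains open, and we discuss it at the end.

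## 2. Statistics of Bounded Degree

All metric spaces will be separable, all measures finite and Borel, and all balls closed, with radius 0 allowed. The support of a signed measure $\sigma$ is that of $|\sigma|$.

A **$k$-lens** is an intersection of $k$ balls, not necessarily distinct. It is **centered in** $S$ if all $k$ centers lie in $S$. Call a signed measure $\sigma$ **$k$-null** if it vanishes on every $k$-lens centered in its support. The **order** of a metric space is the least $k \ge 1$ for which 0 is the only $k$-null measure, and is $\infty$ if there is no such $k$. This is a variant of the $k$th-order ball property of van Delft (2026). We confine the centers to the support because a sample provides no other points.

Let $\theta$ be a probability measure on $\mathcal X\times\mathcal Y$ with marginals $\mu$ and $\nu$. Let $(X_i,Y_i)$ be IID with law $\theta$, and let $\Lambda_m(\theta)$ be the joint law of the two matrices
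$$
\big(d(X_i,X_j)\big)_{i,j\le m},\qquad \big(d(Y_i,Y_j)\big)_{i,j\le m}.
$$
A functional $T$ has **degree at most $m$** if $T(\theta)$ depends only on $\Lambda_m(\theta)$. This includes the mean of any U-statistic whose kernel is a function of the distances among $m$ sample points, as well as any function of such means. We say that $T$ **characterizes independence** if $T(\theta)=0$ exactly when $\theta=\mu\times\nu$.

Call $\theta$ **$k$-independent** if $\theta(B\times C)=\mu(B)\nu(C)$ for all $k$-lenses $B$ centered in $\operatorname{supp}\mu$ and $C$ centered in $\operatorname{supp}\nu$. Equivalently, when $(X,Y)\sim\theta$, the vectors $\big(d(X,z_i)\big)_{i\le k}$ and $\big(d(Y,w_i)\big)_{i\le k}$ are independent for all $z_i\in\operatorname{supp}\mu$ and $w_i\in\operatorname{supp}\nu$. Small samples cannot tell such a law from a product:

**Lemma 2.1.** *Let $\theta$ be $k$-independent, and let $G$ be a graph on $\{1,\dots,n\}$ whose degrees are at most $k$. Then the array $\big(d(X_i,X_j),d(Y_i,Y_j)\big)_{\{i,j\}\in G}$ has the same law under $\theta^n$ as under $(\mu\times\nu)^n$. In particular, $\Lambda_{k+1}(\theta)=\Lambda_{k+1}(\mu\times\nu)$.*

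*Proof.* Change the law of $(X_i,Y_i)$ from $\theta$ to $\mu\times\nu$ for one $i$ at a time. At step $i$, condition on all the other pairs; a.s. they lie in $\operatorname{supp}\mu\times\operatorname{supp}\nu$. The array depends on $(X_i,Y_i)$ only through the distances from $X_i$ to at most $k$ of the $X_j$ and from $Y_i$ to the corresponding $Y_j$. By hypothesis, the change does not affect the joint law of these distances. ∎

**Remark 2.2.** The lemma also applies to tests based on large samples. Let $U_n$ be the U-statistic of a bounded symmetric kernel $h$ that is a function of the distances among $m\ge 2$ sample points. Suppose that $\theta$ is $(2m-2)$-independent. Consider a product of copies of $h-\mathbf E h$ in which each sample point appears at most twice. By Lemma 2.1, its mean is the same under $\theta$ as under $\mu\times\nu$. Therefore, $U_n$ has the same mean and variance under the two laws for every $n$, and $h$ is degenerate under one iff it is degenerate under the other.

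In the degenerate case, $n(U_n-\mathbf Eh)\Rightarrow\binom m2\sum_i\lambda_i(Z_i^2-1)$, where the $Z_i$ are IID standard normal and the $\lambda_i$ are the eigenvalues of the centered second projection of $h$ (Serfling, 1980, Theorem 5.5.2). For $j\ge2$, the sum $\sum_i\lambda_i^j$ is the mean of a product of the above kind, with $j$ copies arranged in a cycle. These sums determine the nonzero $\lambda_i$. Hence, the limit is the same under both laws. If it is nondegenerate, a test calibrated by it has limiting power against $\theta$ equal to its level.

We next construct a functional that tests for $k$-independence. Put
$$
\kappa_\mu(x,x'):=\int e^{-\max\{d(x,z),\,d(x',z)\}}\,d\mu(z).
$$
This is the probability that a random ball contains both $x$ and $x'$ when its center has law $\mu$ and its radius is an independent standard exponential random variable. Let $B$ be the intersection of $k$ independent such balls. Independently, let $C$ be the intersection of $l$ such balls for $\nu$. Write $\tau:=\theta-\mu\times\nu$, and define
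$$
T_{k,l}(\theta):=\mathbf E\big[\tau(B\times C)^2\big]
=\iint\kappa_\mu(x,x')^k\,\kappa_\nu(y,y')^l\,d\tau(x,y)\,d\tau(x',y').
\tag{2.1}
$$
This has the form of the criterion of Gretton et al. (2005), with kernels that depend on the marginals. It is also close to ball covariance. Expanding $\tau$ and the two powers shows that $T_{k,l}$ is the mean of a bounded continuous function of the distances among $k+l+4$ sample points.

**Lemma 2.3.** *We have $T_{k,k}(\theta)=0$ iff $\theta$ is $k$-independent.*

*Proof.* Sufficiency is clear from (2.1). Suppose that $T_{k,k}(\theta)=0$. For $\mu^k\times\nu^k$-a.e. choice of centers $z_i,w_i$, we have $\tau(B\times C)=0$ for a.e. choice of radii, and hence for all radii by right continuity. For these centers, $\tau$ has image 0 under
$$
(x,y)\mapsto\Big(\big(d(x,z_i)\big)_{i\le k},\big(d(y,w_i)\big)_{i\le k}\Big).
$$
The integral of a bounded continuous function against this image depends continuously on the centers. Thus, the image is 0 for all centers in the supports. ∎

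The next theorem is the analogue of Theorem 3.11 and Proposition 3.15 of Lyons (2013). Its proof follows his Lemma 3.8 and Proposition 3.15.

**Theorem 2.4.** *Let $\mathcal X$ and $\mathcal Y$ each have at least two points. If both have order at most $k$, then $T_{k,k}$, which has degree at most $2k+4$, characterizes independence. If either has order greater than $k$, then no functional of degree at most $k+1$ does so. Thus, some functional of bounded degree characterizes independence on $\mathcal X\times\mathcal Y$ iff both spaces have finite order.*

*Proof.* Suppose that both orders are at most $k$ and that $T_{k,k}(\theta)=0$. Fix a $k$-lens $C$ centered in $\operatorname{supp}\nu$. The signed measure $A\mapsto\tau(A\times C)$ has support in $\operatorname{supp}\mu$. It is $k$-null by Lemma 2.3, so it is 0. Therefore, for every Borel set $A$, the signed measure $C\mapsto\tau(A\times C)$ is $k$-null, so it too is 0. Hence $\tau=0$. Conversely, $\tau=0$ gives $T_{k,k}(\theta)=0$.

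Now suppose that $\sigma\ne0$ is $k$-null on $\mathcal X$. Letting the radii tend to infinity gives $\sigma(\mathcal X)=0$. Let $\mu_0$ and $\mu_1$ be the positive and negative parts of $\sigma$, normalized to be probability measures. Choose $y_0\ne y_1$ in $\mathcal Y$, and put $\theta:=(\mu_0\times\delta_{y_0}+\mu_1\times\delta_{y_1})/2$. Then $\operatorname{supp}\mu=\operatorname{supp}\sigma$ and
$$
\tau=\tfrac14(\mu_0-\mu_1)\times(\delta_{y_0}-\delta_{y_1}).
$$
Thus, $\theta$ is $k$-independent but is not a product. By Lemma 2.1, every functional of degree at most $k+1$ takes the same value at $\theta$ as at $\mu\times\nu$. ∎

**Remark 2.5.** Every space of negative type, strong or not, has order 1. Indeed, by Schoenberg (1938), there is a map $\phi$ into a separable Hilbert space with $d(x,x')=\|\phi(x)-\phi(x')\|^2$. Let $\sigma$ be 1-null, and let $\sigma'$ be the image of $e^{-\|\phi\|^2}\sigma$ under $\phi$. Then
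$$
0=\iint e^{-d(x,x')}\,d\sigma(x)\,d\sigma(x')=\sum_{j\ge0}\frac{2^j}{j!}\Big\|\int u^{\otimes j}\,d\sigma'(u)\Big\|^2 .
$$
Since $\sigma'$ has Gaussian tails and all its moments vanish, it is 0. Since $\phi$ is a homeomorphism onto its image, $\sigma=0$. This is the known strict positivity of the Gaussian kernel; see Ziegel, Ginsbourger and Dümbgen (2024).

**Remark 2.6.** If unbounded degree is allowed, then
$$
T_\infty:=\sum_{k,l\ge1}2^{-k-l}\,T_{k,l}
$$
characterizes independence in all separable metric spaces, with no moment assumptions. For if $T_\infty(\theta)=0$, then $\tau$ vanishes on all products of lenses centered in the supports. These products are closed under intersection and generate the Borel sets of $\operatorname{supp}\mu\times\operatorname{supp}\nu$.

For the empirical measures $\theta_n$, the strong law for V-statistics gives $T_\infty(\theta_n)\to T_\infty(\theta)$ a.s. After a uniformly random permutation of the $Y_i$, the number of sample points in $B\times C$ is hypergeometric, so the permuted statistic has conditional mean at most $1/(16(n-1))$. By Markov's inequality, the permutation test based on $T_\infty$ is consistent against all alternatives. The next section shows that no partial sum of this series characterizes independence in all spaces.

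## 3. Spaces of Infinite Order

Theorem 2.4 leaves open whether every space has finite order, or even order at most 2. We begin with the corresponding question for graphs.

By a **reflexive graph** we mean a countable set $W$ with a symmetric, reflexive relation $\sim$. It is **locally finite** if every vertex has finitely many neighbors. Call $f\in\ell^1(W)$ **$k$-balanced** if
$$
\sum_{x\,:\,x\sim z_1,\ \dots,\ x\sim z_k}f(x)=0
$$
for all $z_1,\dots,z_k\in W$, not necessarily distinct. The example of Davies (1971) is built from finite graphs that carry 1-balanced functions of nonzero sum. The puzzle of the introduction says that this cannot be done for $k\ge2$:

**Proposition 3.1.** *If $W$ is finite and $f$ is 2-balanced, then $\sum_xf(x)=0$.*

*Proof.* Let $A$ be the 0–1 matrix of $\sim$, and let $F$ be the diagonal matrix with entries $f(x)$. The hypothesis is that $AFA=0$. Thus $(FA)^2=0$, whence $0=\operatorname{tr}(FA)=\sum_xf(x)$. ∎

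Here is the idea of the infinite construction. The vertices are finite sets of odd size, and two are adjacent when their intersection has odd size. Start with weight spread uniformly over many singletons. Only a small fraction of this weight is adjacent to any one vertex. We shall move it to ever larger families of new singletons, so that in the limit none of it is adjacent to a given vertex. Each move must be achieved by a signed weight of small norm. The first lemma provides such a weight for the operation of adding one of many pairs to a set.

**Lemma 3.2.** *For each $K\ge1$, there is a constant $M_K$ with the following property. For every $t\ge1$, there is a function $\omega_t$ on the subsets of $\{1,\dots,t\}$ such that $\sum_R|\omega_t(R)|\le M_K/t$ and*
$$
\sum_R\omega_t(R)\,g(R)=\frac1t\sum_{i=1}^tg(\{i\})-g(\varnothing)
\tag{3.1}
$$
*whenever $g(R)$ depends only on $R\cap J$ for some set $J$ with $|J|\le K$. In particular, $\sum_R\omega_t(R)=0$.*

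*Proof.* Let $Q_p$ be the law of the random set that contains each element independently with probability $p$. For $g$ as in the statement, $G(p):=\sum_RQ_p(R)g(R)$ is a polynomial of degree at most $K$, and
$$
G'(0)=\sum_{i=1}^t\big[g(\{i\})-g(\varnothing)\big].
$$
By Lagrange interpolation, $G'(0)=\sum_{j=0}^K\beta_j\,G(j/K)$ for constants $\beta_j$ that depend only on $K$. Take $\omega_t:=t^{-1}\sum_j\beta_jQ_{j/K}$. ∎

To apply this, we need to arrange the pairs in groups that barely meet one another. Fix an integer $t_0 \ge 1$, and put $t_n:=2^nt_0$. Let $V_0,V_1,\dots$ be disjoint sets with $|V_n|=t_n^4$. We call their elements **letters**. Put
$$
E_n:=\big\{\{u,v\}:u\in V_n,\ v\in V_{n+1}\big\}.
$$
Suppose that for each $n$ we are given permutations $\pi_{n,1},\dots,\pi_{n,t_n}$ of $E_n$. A **block of level $n$** is a label $b=(n,w)$ with $w\in E_n$, and its pairs are
$$
e_i(b):=\pi_{n,i}(w)\qquad(1\le i\le t_n).
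$$
Note that for each $i$, as $b$ runs through the blocks of level $n$, the pair $e_i(b)$ runs once through $E_n$.

**Lemma 3.3.** *If $t_0$ is sufficiently large, then the permutations can be chosen so that the following holds. For any two blocks $b$ and $b'$, possibly equal, there are at most 27 indices $i$ such that $e_i(b)$ meets $e_j(b')$ for some $j$ with $(b',j)\ne(b,i)$.*

*Proof.* Choose all the permutations independently and uniformly. Blocks whose levels differ by at least 2 have no letters in common. Consider, then, two blocks, one of level $n$ and the other of level $n$ or $n+1$. List the pairs of the first and then, if the blocks are distinct, those of the second. The list has at most $3t_n$ entries. Call an entry **bad** if it meets an earlier entry.

Given the earlier entries, the next one is uniform on $E_n$, on $E_{n+1}$, or on $E_n$ with one pair removed. Hence, it contains any specified letter with conditional probability at most $2/t_n^4$. The earlier entries contain at most $6t_n$ letters, so the next one is bad with conditional probability at most $12/t_n^3$. The probability that at least 10 entries are bad is therefore at most
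$$
(3t_n)^{10}\,(12/t_n^3)^{10}=36^{10}\,t_n^{-20}.
$$
The number of choices for the two blocks is at most $|E_n|(|E_n|+|E_{n+1}|)\le2^{17}t_n^{16}$. When $t_0$ is large, $\sum_n2^{17}\,36^{10}\,t_n^{-4}<1$. Thus, there are permutations for which every list has at most 9 bad entries.

The entries that are not bad are pairwise disjoint, so each bad entry meets at most two of them. Hence, at most 27 entries of a list meet another entry. ∎

We can now prove the key result.

**Theorem 3.4.** *For every $k\ge1$ and $\epsilon>0$, there are a locally finite reflexive graph $W$ and a $k$-balanced function $f$ on $W$ such that*
$$
\sum_xf(x)=1\qquad\text{and}\qquad\sum_x|f(x)|\le1+\epsilon .
$$

*Proof.* Put $K:=54k$. Choose $t_0$ so large that Lemma 3.3 applies and $2M_K/t_0\le\epsilon$.

Let $a$ be a letter and $b$ a block. Call $(a,b)$ **admissible** if for some even $n$, either

- $a\in V_n$ and $b$ has level $n+1$, or
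- $a\in V_{n+2}$ and $b$ has level $n$.

In both cases, $a$ lies in no pair of $b$. For admissible $(a,b)$ and a set $R$ of indices of $b$, let $x(a,b,R)$ be the symmetric difference of $\{a\}$ and the pairs $e_i(b)$, $i\in R$. Let $W$ be the collection of all sets that arise in this way. Define
$$
x\sim z\iff|x\cap z|\text{ is odd}.
$$
Each member of $W$ has odd size, so $\sim$ is reflexive. Each member lies in three consecutive sets $V_n$, so $W$ is countable and locally finite.

We claim that for every $z\in W$ and every block $b$,
$$
|e_i(b)\cap z|\ \text{ is odd for at most 54 indices } i.
\tag{3.2}
$$
Indeed, if $z=x(a',b',R')$, then
$$
|e_i(b)\cap z|\equiv|e_i(b)\cap\{a'\}|+\sum_{j\in R'}|e_i(b)\cap e_j(b')|\pmod 2 .
$$
The term with $(b',j)=(b,i)$, if present, equals 2. By Lemma 3.3, the other terms of the sum all vanish, except for at most 27 values of $i$. If $a'$ lies in more than one of the pairs $e_i(b)$, then those pairs meet each other. Thus, the same lemma, applied to $b$ and itself, shows that $a'\in e_i(b)$ for at most 27 values of $i$. This proves (3.2).

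For admissible $(a,b)$ with $b$ of level $s$, define a function on $W$ by
$$
f_{a,b}:=\sum_R\omega_{t_s}(R)\,\mathbf 1_{\{x(a,b,R)\}} .
$$
It has sum 0 and $\ell^1$-norm at most $M_K/t_s$. For even $n$, let $p_n$ be the average of $f_{a,b}$ over all $a\in V_n$ and all $b$ of level $n+1$. Let $q_n$ be the average over all $a\in V_{n+2}$ and all $b$ of level $n$. Let $f_*$ be the uniform probability on the singletons $\{a\}$, $a\in V_0$. Put
$$
f:=f_*+\sum_{n\text{ even}}(p_n-q_n).
$$
Then $\sum_xf(x)=1$ and $\|f\|_1\le1+M_K\sum_{s\ge0}1/t_s\le1+\epsilon$.

It remains to show that $f$ is $k$-balanced. Fix $z_1,\dots,z_k\in W$, and let $\Phi(x)$ be the indicator that $x\sim z_l$ for all $l\le k$. Write $\langle f,\Phi\rangle:=\sum_xf(x)\Phi(x)$. Since
$$
|x(a,b,R)\cap z_l|\equiv|\{a\}\cap z_l|+\sum_{i\in R}|e_i(b)\cap z_l|\pmod2,
$$
it follows from (3.2) that $R\mapsto\Phi\big(x(a,b,R)\big)$ depends on at most $54k=K$ indices. Therefore, (3.1) gives
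$$
\langle f_{a,b},\Phi\rangle=\frac1{t_s}\sum_{i=1}^{t_s}\Phi\big(\{a\}\cup e_i(b)\big)-\Phi(\{a\}).
\tag{3.3}
$$

For even $n$, let $\alpha_n$ be the average of $\Phi(\{a\})$ over $a\in V_n$. Let $\gamma_n$ be the average of $\Phi(\{u,v,w\})$ over $(u,v,w)\in V_n\times V_{n+1}\times V_{n+2}$. Such a triple is a letter of $V_n$ together with a pair from $E_{n+1}$. It is also a letter of $V_{n+2}$ together with a pair from $E_n$. Since the blocks of each level cover its pairs uniformly, averaging (3.3) yields
$$
\langle p_n,\Phi\rangle=\gamma_n-\alpha_n,\qquad\langle q_n,\Phi\rangle=\gamma_n-\alpha_{n+2}.
$$
Hence
$$
\langle f,\Phi\rangle=\alpha_0+\sum_{n\text{ even}}(\alpha_{n+2}-\alpha_n)=\lim_{n\to\infty}\alpha_{2n} .
$$
Since $z_1$ is finite, it is disjoint from $V_n$ for all large $n$, and then $\alpha_n=0$. ∎

**Remark 3.5.** Grothendieck (1955) proved that if every Banach space has the approximation property, then every matrix $(a_{ij})$ whose rows tend to 0, whose square is 0, and for which $\sum_i\max_j|a_{ij}|<\infty$ has trace 0; see Theorem 1.e.8 of Lindenstrauss and Tzafriri (1977). Take $k=2$ in Theorem 3.4, and put $a_{xz}:=f(x)\mathbf 1_{\{x\sim z\}}$. This matrix has finitely supported rows, $\sum_x\max_z|a_{xz}|=\|f\|_1$, square 0, and trace 1. Thus, Theorem 3.4 contains the theorem of Enflo (1973).

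The device of telescoping averages over finite sets of growing size comes from the proofs of Enflo and of Davie (1973). Balls require two further features, which the parity construction supplies: the entries before weighting are 0 and 1, and the cancellation holds for products of any $k$ rows.

To pass from graphs to metric spaces, we follow Davies (1971) in using one graph at each scale. As usual, $c_0$ denotes the space of real sequences that tend to 0, with the supremum norm.

**Theorem 3.6.** *For every $k\ge1$, there are a closed subset $\mathcal X$ of the unit ball of $c_0$ and mutually singular probability measures $\mu_0$ and $\mu_1$ on $\mathcal X$ that agree on every $k$-lens centered in $\mathcal X$.*

*Proof.* For $j\ge1$, let $W_j$ and $f_j$ be given by Theorem 3.4 with $\epsilon=2^{-j}$. Discard the vertices where $f_j$ vanishes. For distinct $x,z\in W_j$, put
$$
d_j(x,z):=\begin{cases}2^{-j}&\text{if }x\sim z,\\ 2^{1-j}&\text{otherwise.}\end{cases}
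$$
This is a metric because its two positive values differ by a factor of 2. Let $W_0:=\{0,1\}$, with $d_0(0,1):=1$, $f_0(0):=1$ and $f_0(1):=-1$. Give $\mathcal X:=\prod_{j\ge0}W_j$ the metric
$$
d(x,z):=\sup_jd_j(x_j,z_j).
$$
This metric is complete and induces the product topology, so it is separable.

Put $\Delta_0:=1$ and $\Delta_j:=2^{1-j}$ for $j\ge1$. By the triangle inequality,
$$
x\mapsto\big(\Delta_j-d_j(x_j,w)\big)_{j\ge0,\ w\in W_j}
$$
is an isometry for the supremum norm. For each $x$ and $j$, only finitely many entries are nonzero by local finiteness, and they lie in $[0,\Delta_j]$. Thus, we may regard $\mathcal X$ as a closed subset of the unit ball of $c_0$.

We next form the product of the signed measures $f_j$. Let $P$ be the product of the probability measures $|f_j|/\|f_j\|_1$, and put $s_j(x):=\|f_j\|_1\operatorname{sgn}f_j(x_j)$. For $j\ge1$, we have
$$
\int s_j\,dP=1,\qquad1\le|s_j|\le1+2^{-j},\qquad P[s_j<0]\le2^{-j}.
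$$
By the Borel–Cantelli lemma, $\prod_{j\ge0}s_j$ converges $P$-a.s., and its partial products are uniformly bounded. Let $\sigma$ be the signed measure with this density with respect to $P$. If $A_j\subseteq W_j$ for all $j$ and $A_j=W_j$ for $j>J$, then
$$
\sigma\Big(\prod_jA_j\Big)=\prod_{j=0}^J\ \sum_{x\in A_j}f_j(x).
\tag{3.4}
$$
In particular, $\sigma(\mathcal X)=0$, while $\sigma\{x:x_0=0\}=1$.

Consider a $k$-lens whose smallest radius $r$ is positive. It equals $\prod_jA_j$, where $A_j$ is the $k$-lens in $W_j$ with the same radii and the projected centers. We have $A_j=W_j$ for all large $j$. If $r\ge1$, then $A_0=W_0$, so the factor $j=0$ in (3.4) vanishes. Otherwise, choose $j\ge1$ with $2^{-j}\le r<2^{1-j}$. Each of the $k$ balls in $W_j$ is then either all of $W_j$ or the set of neighbors of its center, and at least one is of the second kind. Since $f_j$ is $k$-balanced, the factor $j$ in (3.4) vanishes.

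A lens with some radius 0 is a decreasing limit of lenses with positive radii. Hence, $\sigma$ vanishes on every $k$-lens. Let $\mu_0$ and $\mu_1$ be its normalized positive and negative parts. ∎

Together with the proof of Theorem 2.4, this already shows that a fair coin can be a function of $X$ and yet be independent of the distances from $X$ to any $k$ given points of $\mathcal X$. In fact, the dependence can be total in both directions:

**Theorem 3.7.** *For every $k\ge1$, there are bounded random points $X$ and $Y$ of $c_0$ such that*

(i) *$X$ and $Y$ have nonatomic laws, and each is a.s. a Borel function of the other;*

(ii) *the law of $(X,Y)$ is $k$-independent.*

*In particular, for IID copies $(X_i,Y_i)$, the matrices $\big(\|X_i-X_j\|\big)_{i,j\le k+1}$ and $\big(\|Y_i-Y_j\|\big)_{i,j\le k+1}$ are independent.*

*Proof.* Take $\mathcal X$, $\mu_0$ and $\mu_1$ from Theorem 3.6. Choose a Borel set $S$ with $\mu_1(S)=1$ and $\mu_0(S)=0$. A single point is a lens, so the two measures agree on points. Being mutually singular, they are nonatomic.

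Let $O_1,O_2,\dots$ be a base for the topology of $\mathcal X$. Choose an injection $\iota$ from pairs of positive integers to positive integers such that $\iota(j,l)-j$ is always positive and odd. Generate random points $\xi_1,\xi_2,\dots$ of $\mathcal X$ in succession as follows. Given $\xi_1,\dots,\xi_{i-1}$, the point $\xi_i$ has law $\mu_1$ if $i=\iota(j,l)$ for some $(j,l)$ with $\xi_j\in O_l$, and has law $\mu_0$ otherwise. Put
$$
X:=(2^{-i}\xi_{2i-1})_{i\ge1},\qquad Y:=(2^{-i}\xi_{2i})_{i\ge1}.
$$
These take values in the closed set $\mathcal Z:=\prod_{i\ge1}2^{-i}\mathcal X$ of the space of null sequences in $c_0$. With the supremum norm, that space is isometric to $c_0$.

Almost surely, for all $j$ and $l$, we have $\xi_j\in O_l$ iff $\xi_{\iota(j,l)}\in S$. Since $j$ and $\iota(j,l)$ have opposite parity, $X$ and $Y$ generate the same $\sigma$-field up to null sets. Their laws are nonatomic because $\mu_0$ and $\mu_1$ are. This proves (i).

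Let $A_1,A_2,\dots$ be $k$-lenses in $\mathcal X$; note that $\mathcal X$ itself is one. Whatever the earlier points are, the conditional probability that $\xi_i\in A_i$ is $\mu_0(A_i)$. Therefore,
$$
\mathbf P[\xi_i\in A_i\text{ for all }i]=\prod_i\mu_0(A_i).
$$
A $k$-lens in $\mathcal Z$ is a product of scaled $k$-lenses in $\mathcal X$. It follows that $\mathbf P[X\in B,\,Y\in C]=\mathbf P[X\in B]\,\mathbf P[Y\in C]$ for all $k$-lenses $B$ and $C$ centered in $\mathcal Z$. This proves (ii). The last assertion is Lemma 2.1. ∎

**Corollary 3.8.** *Let $\mathcal X$ contain an isometric copy of the unit ball of $c_0$, and let $\mathcal Y$ have at least two points. Then $\mathcal X$ has infinite order, and no functional of bounded degree characterizes independence on $\mathcal X\times\mathcal Y$, even among laws of bounded support.*

*Proof.* By Theorem 3.6, for every $k$ there is a nonzero $k$-null measure of bounded support on $\mathcal X$. Apply the second part of the proof of Theorem 2.4. ∎

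The corollary applies to $C[0,1]$ by the Banach–Mazur theorem. The same examples occur among persistence diagrams with the bottleneck distance, since that space contains every bounded separable metric space isometrically (Bubenik and Wagner, 2020). Taking $\mathcal Y$ to have two points gives the corresponding result for the two-sample problem.

**Remark 3.9.** Preiss and Tišer (1991) proved that a measure on a separable Banach space is determined by its values on balls. Their balls may be centered anywhere in the space. Theorem 3.6 shows that when the centers must lie in the support, no bounded number of balls can replace this freedom.

**Remark 3.10.** Our spaces are not compact. This cannot be avoided while the distances remain discrete: *a compact metric space whose set of distances has no positive accumulation point has order at most 2.* This includes Davies's space, for which determination by two balls is Theorem 4.3 of van Delft (2026).

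To prove it, let $\sigma$ be 2-null, and replace the space by $\operatorname{supp}\sigma$. Given $r>0$, choose $\eta\in(0,r]$ so that no distance lies in $(r,r+\eta]$. Partition the space into finitely many Borel cells of diameter at most $\eta$. Whether $d(x,z)\le r$ depends only on the cells of $x$ and $z$. The cells thus form a finite reflexive graph, on which $\sigma$ is 2-balanced. By Proposition 3.1, $\sigma$ vanishes on each connected component of this graph.

Given $\delta>0$, choose $r$ so small that no distance lies in $(\delta,\delta+r]$. A chain with steps at most $r$ cannot leave the $\delta$-ball about its starting point, so each component has diameter at most $\delta$. Hence, $\sigma$ annihilates all continuous functions, and $\sigma=0$.

We do not know whether every compact metric space has finite order.
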